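\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Diag{\mathrm{Diagonal}}
\newcommand\Ops{\mathrm{Ops}}
\newcommand\push{\mathrm{push}}
\newcommand\pop{\mathrm{pop}}
\newcommand\rew{\mathrm{rew}}
\newcommand\tp{\mathrm{top}}
\newcommand\Out{\mathrm{Out}}
\newcommand\Body{\mathrm{Body}}
\newcommand\init{\mathrm{in}}
\newcommand\conf[2]{\langle #1, #2 \rangle}

\title{A Short Proof that the Diagonal Problem is Decidable\\
       for Higher-Order Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hague, Kochems and Ong proved that the diagonal problem for higher-order
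pushdown automata (HOPDA) is decidable, which makes the downward closures of
their languages computable. We give a short proof that relies on no other
result. A product with three modes moves the occurrences of a character onto
one branch of the run tree. Once this is done for each character, the classical
subset construction for alternating pushdown automata lowers the order without
losing any output.
\end{abstract}

\section{Introduction}

Zetzsche~\cite{Z15} showed that, for many classes of languages, computing
downward closures comes down to a question about counting characters. Here the
downward closure of a language consists of the words that can be obtained from
its members by deleting characters. Write $|w|_a$ for the number of times $a$
occurs in $w$.

\begin{definition}[Diagonal Problem~\cite{CMRZ15}]
For a language $\mathcal L$ and characters $a_1,\dots,a_\alpha$, where
$\alpha \ge 1$, the property $\Diag_{a_1,\dots,a_\alpha}(\mathcal L)$ says that
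for every $m$ some $w \in \mathcal L$ has $|w|_{a_i} \ge m$ for all $i$. The
\emph{diagonal problem} is to decide this property.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{Z15}}]\label{thm:z}
Suppose a class of languages is effectively closed under rational
transductions. Its downward closures are computable if and only if
$\Diag_{a_1,\dots,a_\alpha}(\mathcal L)$ is decidable for its members
$\mathcal L \subseteq a_1^* \cdots a_\alpha^*$.
\end{theorem}

Hague, Kochems and Ong~\cite{HKO16} solved the diagonal problem for HOPDA of
every order and for any number of characters. We give a new proof of their
theorem (Theorem~\ref{thm:main}). Zetzsche's result is needed only for their
main application.

\begin{corollary}[Downward Closures~\cite{HKO16}]
The downward closure of the language of a HOPDA can be computed.
\end{corollary}
\begin{proof}
A finite transducer can be run in the control state of a HOPDA. So
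Theorem~\ref{thm:z} applies, and Theorem~\ref{thm:main} supplies the decision
procedure.
\end{proof}

Several proofs of decidability are known. The original one lowers the order
step by step. It arranges a run as a tree, follows one branch per character, and
shows that a suitable branch accounts for logarithmically many occurrences. The
rest of the tree is discarded and replaced by regular tests on the stack. This
requires a global reachability analysis of alternating HOPDA and a theorem for
removing tests. Clemente, Parys, Salvati and Walukiewicz~\cite{CPSW16} split the
step into a narrowing phase, which rests on logical reflection, and a lowering
phase, which is directed by types. Parys~\cite{P17} obtained the exact
complexity using intersection types. These two papers cover all recursion
schemes, which we do not attempt. For safe schemes, which correspond to HOPDA,
there is a proof through two-way cost automata~\cite{BCCP22}. There is also a
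simpler type system, due to Barozzini, Parys and Wr\'oblewski~\cite{BPW22},
whose correctness is proved by following the values of derivations through
$\beta$-reductions and expansions.

Our ingredients come from earlier work. The induction on the order, the use of
one branch per character and the logarithmic estimate are from~\cite{HKO16}. The
two phases, and states which check that a character occurs in a side subtree,
are from~\cite{CPSW16}. Such states resemble Parys's productivity flags, and his
type systems likewise insist that every declared argument is really
used~\cite{P19,BPW22}. Removing a pushdown from an alternating machine at
exponential cost is classical~\cite{CKS81,E91}. We do it by guessing sets of
return states, as in pushdown games~\cite{W01} and in Parys's order reduction
for nonemptiness~\cite{P20}.

What appears to be new is the way these fit together. We discard nothing when
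narrowing. The side subtrees stay in the run and only stop producing output, so
no tests are needed. The number of branches then remains unbounded, and the
subset construction merges those that return to the same configuration. The key
observation is that merged subtrees cannot output anything: otherwise, copying
one over another would put a character on two different branches.

The proof thus consists of two explicit constructions, each checked by one
induction on trees in each direction, and a pumping argument for finite
automata. Several characters need no more work than one.
Section~\ref{sec:decide} gives the algorithm, and Section~\ref{sec:correct}
verifies the subset construction.

\section{Preliminaries}

\subsection{HOPDA}

We use the model of~\cite{HKO16}. Fix a finite stack alphabet $\Gamma$. An
\emph{order-$0$ stack} is a character of $\Gamma$. For $n \ge 1$, an
\emph{order-$n$ stack} $[s_1 \dots s_l]$ is a finite, possibly empty, sequence
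of order-$(n-1)$ stacks, with $s_1$ on top. We use $\sigma$ for such sequences.
The top character is given by $\tp(\gamma) = \gamma$ and
$\tp([s\sigma]) = \tp(s)$, with $\tp([\,])$ undefined.

The operations of order $0$ are $\Ops_0 = \{\rew_\gamma \mid \gamma\in\Gamma\}$,
where $\rew_\gamma(\gamma') = \gamma$. For $n \ge 1$, the operations
$\Ops_n = \Ops_{n-1} \cup \{\push_n, \pop_n\}$ act on order-$n$ stacks by
\[
  \push_n([s\sigma]) = [s s \sigma], \qquad
  \pop_n([s\sigma]) = [\sigma], \qquad
  o([s\sigma]) = [o(s)\,\sigma] \quad (o \in \Ops_{n-1}).
\]
Whenever $\tp(s)$ is defined, so is every $o(s)$, and $\rew_{\tp(s)}(s) = s$.

\begin{definition}[$n$-PDA]
An \emph{$n$-PDA} has a finite set $Q$ of states, an initial state $p_\init$,
final states $F \subseteq Q$, an initial stack character $\gamma_\init$, and
finitely many rules $(p,\gamma) \xrightarrow{b} (q; o)$. Here $p,q \in Q$,
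$\gamma \in \Gamma$, $o \in \Ops_n$, and $b$ is an output character or
$\varepsilon$.
\end{definition}

Such a rule leads from a configuration $\conf{p}{s}$ with $\tp(s) = \gamma$ to
$\conf{q}{o(s)}$, and outputs $b$. The \emph{initial configuration} is
$\conf{p_\init}{[\cdots[\gamma_\init]\cdots]}$. The language of the automaton
consists of the words output on the way from there to a configuration whose
state is final.

\subsection{Branching HOPDA}\label{sec:branching}

Fix $a_1,\dots,a_\alpha$. Only the number of occurrences of each $a_i$ matters,
so outputs will be vectors in $\mathbb N^\alpha$, added and compared
componentwise. In contrast to~\cite{HKO16}, we place no bound on the number of
branches.

\begin{definition}[Branching $n$-PDA]
A \emph{branching $n$-PDA} $P$ has $Q$, $p_\init$ and $\gamma_\init$ as above,
and finitely many rules
\begin{equation}\label{eq:rule}
  (p,\gamma) \xrightarrow{v} (q_1,\dots,q_r;\, o)
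  \qquad\text{with } r \ge 0,\ v \in \mathbb N^\alpha,\ o \in \Ops_n .
\end{equation}
A \emph{run} is a finite tree in which every node carries a configuration and a
rule. A node with configuration $\conf{p}{s}$ must carry a rule~\eqref{eq:rule}
with $\gamma = \tp(s)$, and must have exactly $r$ children, with configurations
$\conf{q_1}{o(s)},\dots,\conf{q_r}{o(s)}$. The run is \emph{from} the
configuration at its root, and is \emph{accepting} if that is the initial
configuration.
\end{definition}

Thus the leaves use rules with $r = 0$, whose empty list of successors we write
as $\varepsilon$. A node with rule~\eqref{eq:rule} has output $v$, and we say it
\emph{outputs $a_i$} if $v_i > 0$. The output $\Out(T)$ of a run $T$ is the sum
over its nodes, and $\Out_i(T)$ is its $i$th component. We call $T$
\emph{silent} if $\Out(T) = 0$. We write $\Diag(P)$ if for every $m$ there is an
accepting run $T$ with $\Out(T) \ge (m,\dots,m)$.

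A \emph{subtree} is a node together with all its descendants. Subtrees at
different nodes count as different. Every subtree of a run is a run, and
replacing it by any run from the same configuration again gives a run.

An $n$-PDA with language $\mathcal L$ becomes a branching $n$-PDA $P$ as
follows. Replace each output $b$ by $(|b|_{a_1},\dots,|b|_{a_\alpha})$, and for
each rule entering a final state add a copy with no successors. The accepting
runs of $P$ correspond to the accepting computations with at least one step.
This omits at most the empty word, so $\Diag(P)$ is equivalent to
$\Diag_{a_1,\dots,a_\alpha}(\mathcal L)$.

\section{The Decision Procedure}\label{sec:decide}

\subsection{Outline of Proof}

The proof is built around the following property.

\begin{definition}[Narrow Automata]
A branching $n$-PDA is \emph{$i$-narrow} if, in each accepting run, all nodes
that output $a_i$ lie on one branch. It is \emph{narrow} if it is $i$-narrow for
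every $i$.
\end{definition}

Different characters may use different branches, and, unlike in~\cite{CPSW16},
there may be any number of further branches. We proceed in three steps.
\begin{enumerate}
\item Every branching $n$-PDA can be made narrow (Lemma~\ref{lem:narrow}).
\item A narrow branching $n$-PDA with $n \ge 1$ can be replaced by a branching
      $(n-1)$-PDA (Lemma~\ref{lem:lower}).
\item The problem is decidable for narrow automata of order $0$
      (Lemma~\ref{lem:zero}).
\end{enumerate}
The second step uses narrowness only through the next lemma.

\begin{lemma}[Repeated Configurations]\label{lem:repeat}
If two disjoint subtrees of an accepting run of a narrow automaton start from
the same configuration, then both are silent.
\end{lemma}
\begin{proof}
Suppose one of them outputs $a_i$, and replace the other by a copy of it. The
result is an accepting run that outputs $a_i$ in two disjoint subtrees. This
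contradicts $i$-narrowness.
\end{proof}

\subsection{One Branch per Character}

We treat one character $a_i$ at a time, by adding a \emph{mode} to the state.
Mode $2$ marks the branch on which $a_i$ may be output. Mode $1$ promises that
the subtree would have output $a_i$ at least once, and mode $0$ promises
nothing. The marked branch outputs one extra $a_i$ for each promise made by a
subtree hanging off it.

\begin{definition}[$P^i$]
Given a branching $n$-PDA $P$, the branching $n$-PDA $P^i$ has states
$Q \times \{0,1,2\}$, initial state $(p_\init,2)$ and the same initial stack.
For each rule~\eqref{eq:rule} of $P$ and all modes $e,e_1,\dots,e_r$, put
$d = v_i + |\{ j \mid e_j = 1 \}|$. Then $P^i$ has the rule
\[
  ((p,e),\gamma) \xrightarrow{v'} ((q_1,e_1),\dots,(q_r,e_r);\, o),
\]
where $v'_k = v_k$ for $k \ne i$, provided that either
\begin{itemize}
\item $e = 2$, at most one $e_j$ is $2$, and $v'_i = d$, or
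\item $e \in \{0,1\}$, no $e_j$ is $2$, $d \ge e$, and $v'_i = 0$.
\end{itemize}
\end{definition}

\begin{lemma}[Narrowing]\label{lem:narrow}
From a branching $n$-PDA $P$ one can compute a narrow branching $n$-PDA $P'$
with $\Diag(P) \iff \Diag(P')$.
\end{lemma}
\begin{proof}
In an accepting run of $P^i$ the nodes of mode $2$ form a path from the root, so
$P^i$ is $i$-narrow. Any run $T'$ of $P^i$ projects to a run $T$ of $P$: erase
the modes, and replace each rule by one that gave rise to it. At each node this
changes only the $i$th component of the output. Hence, if $P$ is $k$-narrow for
some $k \ne i$, then so is $P^i$. Applying the construction for
$i = 1,\dots,\alpha$ in turn therefore gives a narrow automaton. It remains to
prove $\Diag(P) \iff \Diag(P^i)$, and for this we need only compare $i$th
components.

\emph{From $P^i$ to $P$.}
Let $T'$ have mode $e$ at its root and project to $T$. We claim that
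\[
  \Out_i(T) \ge \Out_i(T') + \mathbf 1_{e = 1},
\]
where $\mathbf 1_{e=1}$ is $1$ if $e = 1$ and $0$ otherwise. Let $T_j$ and
$T'_j$ be the immediate subtrees, and let $v$, $v'$ and $d$ refer to the rule at
the root. Both kinds of rule satisfy $d \ge v'_i + \mathbf 1_{e=1}$. So, by
induction,
\[
  \Out_i(T) = v_i + \sum_j \Out_i(T_j)
  \ \ge\ d + \sum_j \Out_i(T'_j)
  \ \ge\ \Out_i(T') + \mathbf 1_{e=1} .
\]
Thus $\Diag(P^i)$ implies $\Diag(P)$.

\emph{From $P$ to $P^i$.}
Take an accepting run $T$ of $P$. Walk from the root to a leaf, always moving to
a child whose subtree has the largest $\Out_i$, and give mode $2$ to the nodes
visited. Give each other node mode $1$ if its subtree outputs $a_i$, and mode
$0$ if not. A node of mode $1$ either outputs $a_i$ in $T$ or has a child of
mode $1$. So we obtain an accepting run $T'$ of $P^i$ that projects to $T$.

For a node of mode $2$, let $x$ and $y$ be the values of $\Out_i$ on its
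subtrees in $T$ and $T'$ respectively. We show $1 + x \le 2^y$, from the leaf
upwards. Let $x_0$ and $y_0$ be the values for the next node of the walk, with
$x_0 = y_0 = 0$ if there is none. If $t$ children have mode $1$, then
$d = v_i + t$ and $y = d + y_0$. By the choice of the walk,
$x \le v_i + (1+t)x_0$. Therefore
\[
  1 + x \ \le\ (1+d)(1+x_0) \ \le\ 2^d \, 2^{y_0} \ =\ 2^y .
\]
At the root this gives $\Out_i(T') \ge \log_2(1 + \Out_i(T))$. The other
components are unchanged, so $\Diag(P)$ implies $\Diag(P^i)$.
\end{proof}

\subsection{Reduction to Lower Orders}

The automaton $P_{-1}$ stores only the topmost order-$(n-1)$ stack of $P$. In a
state $(p,R)$ it simulates $P$ from $p$ until that stack is popped, and $R$ is a
guess of the set of states reached by these pops. At a $\push_n$ it simulates
the computation on the new copy. Alongside, it starts one continuation for each
state in which the copy is popped.

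\begin{definition}[$P_{-1}$]
Given a branching $n$-PDA $P$ with $n \ge 1$, the branching $(n-1)$-PDA $P_{-1}$
has states $Q \times 2^Q$, initial state $(p_\init,\emptyset)$ and initial stack
character $\gamma_\init$. Each rule~\eqref{eq:rule} of $P$ contributes the
following rules, in which all $R_j$ and $R'_k$ range over the subsets of $Q$.
\begin{itemize}
\item If $o \in \Ops_{n-1}$, the rules
  \[
    ((p, R_1 \cup \dots \cup R_r),\gamma) \xrightarrow{v}
    ((q_1,R_1),\dots,(q_r,R_r);\, o).
  \]
\item If $o = \pop_n$, the rule
  \[
    ((p,\{q_1,\dots,q_r\}),\gamma) \xrightarrow{v} (\varepsilon;\, \rew_\gamma).
  \]
\item If $o = \push_n$, the rules
  \[
    ((p, R'_1 \cup \dots \cup R'_l),\gamma) \xrightarrow{v}
    ((q_1,R_1),\dots,(q_r,R_r),(u_1,R'_1),\dots,(u_l,R'_l);\, \rew_\gamma),
  \]
  where $u_1,\dots,u_l$ lists $R_1 \cup \dots \cup R_r$ without repetition.
\end{itemize}
\end{definition}

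The following lemma is proved in Section~\ref{sec:correct}.

\begin{lemma}[Correctness of $P_{-1}$]\label{lem:lower}
If $P$ is narrow, then $\Diag(P) \iff \Diag(P_{-1})$.
\end{lemma}

To see why narrowness is needed, let $P$ push and then split repeatedly. Let
every branch pop into the same state $q$, output one $a_1$, and stop. The output
of $P$ is unbounded, but $P_{-1}$ runs the continuation from $q$ only once.
After narrowing, the characters are output where the run splits, and $P_{-1}$
keeps those nodes.

\subsection{Decidability at Order-0}

\begin{lemma}[Order-0]\label{lem:zero}
$\Diag(P)$ is decidable for narrow branching $0$-PDA $P$.
\end{lemma}
\begin{proof}
There are $N = |Q||\Gamma|$ configurations. Let $M \ge 1$ bound the entries of
the vectors in the rules, and put $h = NM + 1$. We claim that $\Diag(P)$ holds
exactly when some accepting run $T$ has $\Out(T) \ge (h,\dots,h)$.

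The condition is clearly necessary. Given such a run and any $i$, more than $N$
nodes output $a_i$, and they lie on one branch. Two of them, say $\eta$ above
$\eta'$, have the same configuration. Replace the subtree at $\eta'$ by a copy
of the subtree at $\eta$. This increases $\Out_i$ and decreases no component.
The new run again satisfies the condition, so we can repeat the step as often as
we like for each $i$. This proves the claim.

To test the condition, consider the pairs $(c,x)$ where $x$ is the output of a
run from $c$ with each entry capped at $h$. The pair of a run is determined by
the rule at its root and the pairs of its immediate subtrees. There are finitely
many possible pairs, so we find all that occur by starting from the empty set
and applying rules until nothing new appears.
\end{proof}

\subsection{Decidability of the Diagonal Problem}

\begin{theorem}[Decidability of the Diagonal Problem~\cite{HKO16}]
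\label{thm:main}
There is an algorithm which, given an $n$-PDA of any order with language
$\mathcal L$ and characters $a_1,\dots,a_\alpha$, decides
$\Diag_{a_1,\dots,a_\alpha}(\mathcal L)$.
\end{theorem}
\begin{proof}
Pass to a branching $n$-PDA as in Section~\ref{sec:branching}. Applying
Lemma~\ref{lem:narrow} and then Lemma~\ref{lem:lower} lowers the order by one
and preserves the answer. After $n$ such rounds, narrow once more and apply
Lemma~\ref{lem:zero}.
\end{proof}

\section{Correctness of Reduction}\label{sec:correct}

We now prove Lemma~\ref{lem:lower}. Its two directions follow from
Lemmas~\ref{lem:complete} and~\ref{lem:sound}.

\subsection{Decomposition of Runs}\label{sec:decomp}

Let $T$ be a run of $P$ from $\conf{p}{[s\sigma]}$. A \emph{return} of $T$ is a
maximal subtree whose root has stack $[\sigma]$. Its \emph{state} is the state
at its root. The returns are pairwise disjoint proper subtrees of $T$. Let
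$\Body(T)$ be the total output of the nodes that lie in no return.

Suppose the root of $T$ carries the rule~\eqref{eq:rule} and the immediate
subtrees are $T_1,\dots,T_r$.
\begin{itemize}
\item If $o \in \Ops_{n-1}$, each $T_j$ starts with stack $[o(s)\,\sigma]$. The
  returns of $T$ are those of the $T_j$, and
  $\Body(T) = v + \sum_j \Body(T_j)$.
\item If $o = \pop_n$, the returns of $T$ are $T_1,\dots,T_r$, and
  $\Body(T) = v$.
\item If $o = \push_n$, each $T_j$ starts with stack $[ss\sigma]$. Let
  $\mathcal X$ be the set of all returns of $T_1,\dots,T_r$. Its members are
  pairwise disjoint and start with stack $[s\sigma]$. An operation can alter or
  remove only the topmost order-$(n-1)$ stack, so a branch of $T_j$ cannot reach
  $[\sigma]$ without first passing through $[s\sigma]$. Hence the returns of $T$
  are the returns of the members of $\mathcal X$, and
  \begin{equation}\label{eq:body}
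    \Body(T) = v + \sum_j \Body(T_j) + \sum_{X \in \mathcal X} \Body(X).
  \end{equation}
\end{itemize}

\subsection{No Output is Lost}

\begin{lemma}[$P$ to $P_{-1}$]\label{lem:complete}
If $P$ is narrow, then for each accepting run of $P$ there is an accepting run
of $P_{-1}$ with the same output.
\end{lemma}
\begin{proof}
Fix an accepting run of $P$. We show, by induction on size, that for each of its
subtrees $T$, from $\conf{p}{[s\sigma]}$ say, there is a set $R \subseteq Q$
such that
\begin{enumerate}
\item[(a)] each member of $R$ is the state of some return of $T$,
\item[(b)] $R$ contains the state of each non-silent return of $T$, and
\item[(c)] $P_{-1}$ has a run from $\conf{(p,R)}{s}$ with output $\Body(T)$.
\end{enumerate}
This suffices. For the whole run $\sigma$ is empty, and no node has stack
$[\,]$, because no rule applies there. So there are no returns, which gives
$R = \emptyset$ and $\Body(T) = \Out(T)$.

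We follow the cases and notation of Section~\ref{sec:decomp}.
\begin{itemize}
\item $o \in \Ops_{n-1}$.
  Induction on each $T_j$ gives a set $R_j$ and a run from
  $\conf{(q_j,R_j)}{o(s)}$. Take $R = \bigcup_j R_j$, and join these runs by the
  first kind of rule of $P_{-1}$. Properties (a)--(c) are inherited from
  the~$T_j$.

\item $o = \pop_n$.
  Take $R = \{q_1,\dots,q_r\}$ and the one-node run given by the second kind of
  rule.

\item $o = \push_n$.
  Induction on each $T_j$ gives a set $R_j$ and a run from $\conf{(q_j,R_j)}{s}$
  with output $\Body(T_j)$. Let $u_1,\dots,u_l$ list $\bigcup_j R_j$ without
  repetition. By (a), we can choose for each $k$ some $X_k \in \mathcal X$ with
  state $u_k$.

  Every non-silent $X \in \mathcal X$ has been chosen. Indeed, by (b) its state
  is some $u_k$. Then $X$ and $X_k$ both start from $\conf{u_k}{[s\sigma]}$, and
  Lemma~\ref{lem:repeat} forces $X = X_k$.

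  Induction on each $X_k$ gives a set $R'_k$ and a run from
  $\conf{(u_k,R'_k)}{s}$ with output $\Body(X_k)$. Take $R = \bigcup_k R'_k$.
  Returns of $X_k$ are returns of $T$, so (a) holds. A non-silent return of $T$
  is a return of a non-silent member of $\mathcal X$, hence of some $X_k$, so
  (b) holds. For (c), join the $r + l$ runs by the third kind of rule. The
  output is
  \[
    v + \sum_j \Body(T_j) + \sum_k \Body(X_k).
  \]
  This equals $\Body(T)$ by~\eqref{eq:body}, since the $X_k$ are distinct and
  the other members of $\mathcal X$ are silent. \qedhere
\end{itemize}
\end{proof}

\subsection{The Other Direction}

Here narrowness plays no part. We attach a copy of each continuation wherever it
is needed, and each is needed at least once.

\begin{lemma}[$P_{-1}$ to $P$]\label{lem:sound}
For each accepting run $T'$ of $P_{-1}$ there is an accepting run of $P$ with
output at least $\Out(T')$.
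\end{lemma}
\begin{proof}
We prove a more general statement by induction on $T'$. Let $T'$ be a run of
$P_{-1}$ from $\conf{(p,R)}{s}$. Let $\sigma$ be any sequence of order-$(n-1)$
stacks, and for each $q \in R$ let $K_q$ be a run of $P$ from
$\conf{q}{[\sigma]}$. Then $P$ has a run $T$ from $\conf{p}{[s\sigma]}$ with
\begin{equation}\label{eq:sound}
  \Out(T) \ \ge\ \Out(T') + \sum_{q \in R} \Out(K_q).
\end{equation}
The lemma follows by taking $R = \emptyset$ and $\sigma$ empty.

At the root of $T$ we put a rule~\eqref{eq:rule} of $P$ that contributed the
rule at the root of $T'$. Both rules output $v$. It remains to supply the
immediate subtrees of $T$.
\begin{itemize}
\item $o \in \Ops_{n-1}$.
  Apply induction to the $j$th immediate subtree of $T'$, with $\sigma$ and
  $(K_q)_{q \in R_j}$. This gives the required run from
  $\conf{q_j}{[o(s)\,\sigma]}$. Since $R = \bigcup_j R_j$, adding up the
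  inequalities gives~\eqref{eq:sound}.

\item $o = \pop_n$.
  Use $K_{q_1},\dots,K_{q_r}$. Here $\Out(T') = v$ and
  $R = \{q_1,\dots,q_r\}$, so~\eqref{eq:sound} holds.

\item $o = \push_n$.
  The immediate subtrees of $T'$ are runs $A_j$ from $\conf{(q_j,R_j)}{s}$ and
  $B_k$ from $\conf{(u_k,R'_k)}{s}$. First apply induction to each $B_k$, with
  $\sigma$ and $(K_q)_{q \in R'_k}$, to obtain a run $L_{u_k}$ from
  $\conf{u_k}{[s\sigma]}$. Then apply it to each $A_j$, with $s\sigma$ and
  $(L_u)_{u \in R_j}$, to obtain the required run from
  $\conf{q_j}{[ss\sigma]}$. The $u_k$ are distinct and each lies in some $R_j$,
  and each $q \in R$ lies in some $R'_k$. Hence
  \begin{align*}
    \Out(T) &\ge v + \sum_j \Out(A_j) + \sum_k \Out(L_{u_k}) \\
            &\ge v + \sum_j \Out(A_j) + \sum_k \Out(B_k)
                   + \sum_{q \in R} \Out(K_q),
  \end{align*}
  which is~\eqref{eq:sound}. \qedhere
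\end{itemize}
\end{proof}

\section{Conclusions}

The order reduction that decides emptiness for HOPDA also decides the diagonal
problem, provided each character is moved onto a single branch before each
round.

Doing without tests also lowers the cost. Fix $\alpha$ and $n \ge 1$, and write
outputs in unary. One round turns an automaton of size $z$ into one of size
$2^{z^{O(1)}}$, and the order-$0$ test is polynomial. The last narrowing keeps
the bound of the last round, since it multiplies the number of rules by
$3^{\alpha(r+1)}$ at most, where the largest number $r$ of successors is
polynomial in $z$. The first round needs only polynomial time: an automaton
coming from an $n$-PDA is already narrow, and by induction on runs $P_{-1}$ then
uses only sets $R$ with $|R| \le 1$ and rules with at most two successors. So
the algorithm takes $(n-1)$-fold exponential time. This is the height known from
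type systems~\cite{P17,BPW22}, whereas~\cite{HKO16} estimates a tower of height
$O(n^2)$. We obtain no bound on the cost of computing the downward closure
itself. At order $2$, that cost was recently determined by Mandel, Mascle and
Zetzsche~\cite{MMZ26}.

The argument uses the fact that a branch leaving a pushed copy returns to the
stack directly beneath it. This fails for collapsible pushdown automata, for
which we refer to~\cite{CPSW16,P17}. It would be interesting to see whether the
present form of narrowing, followed by a transformation in the style
of~\cite{P20}, gives an equally short proof for them.

\end{document}
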